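\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{sett}[theo]{Setting}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{qu}[theo]{Question}

\begin{document}
\title[Geometric genus, degree and sectional genus]{The geometric genus of varieties with given degree and sectional genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp bound for the geometric genus of a projective variety, with arbitrary singularities, in terms of its degree and sectional genus.
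It strengthens the Castelnuovo--Harris bound.
As a first consequence, we obtain the optimal Castelnuovo inequality for varieties whose canonical class is $m$ times a birational polarization, for every $m$ and in every dimension, and we determine when equality holds.
As a second consequence, we prove a polarized form of the expected Severi inequality with constant $(n+1)!$ for all $n$-dimensional subvarieties of abelian varieties.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n$.
We call a divisor $H$ on $X$ a \emph{birational polarization} if $|H|$ has no base points and maps $X$ birationally onto its image.
Every projective variety gives such a pair after a resolution of singularities.
Its basic invariants are the degree $d=H^n$, the codimension $e=h^0(X,H)-n-1$, and the sectional genus $g$, defined by
\[
2g-2=(K_X+(n-1)H)\cdot H^{n-1}.
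\]

For a real number $c>0$, put
\[
\pi_n(d,c)=\sum_{k\geq 1}\binom{k-1}{n-1}\max\{d-1-kc,\,0\}.
\]
Castelnuovo's theorem on the genus of a curve says that $g\leq \pi_1(d,e)$, and Harris \cite{Ha} extended it to
\[
p_g(X)\leq \pi_n(d,e).
\]
This is optimal when the curve sections have maximal genus, but for most varieties it is very far from the truth.
One would therefore like a bound that takes the actual value of $g$ into account.
For Betti numbers of smooth embedded varieties, bounds of this kind were found by Zak \cite{Zak}.

\medskip

If $g>0$, there is a unique real number $c$ with $\pi_1(d,c)=g$.
We call it the \emph{virtual codimension} of $(X,H)$.
It is at least $e$, and usually much larger.
We show that it can replace $e$ in Harris' bound.

\begin{theAlph}\label{thmA}
Let $H$ be a birational polarization on a smooth projective variety $X$ of dimension $n$, of degree $d$, sectional genus $g>0$ and virtual codimension $c$. Then
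\[
p_g(X)\ \leq\ \pi_n(d,c)\ \leq\ \frac{(2g)^n}{(n+1)!\,(d-1)^{n-1}}.
\]
If $n\geq2$, $2g>n(d-1)$ and $p_g(X)=\pi_n(d,c)$, then $c$ is an integer and the general curve section of $X$ is a Castelnuovo curve of degree $d$ in $\PP^{c+1}$.
\end{theAlph}

Hypersurfaces with canonical singularities attain the first bound, and so do all varieties attaining Harris' bound.

The first application concerns the geography of varieties of general type.
A minimal surface with birational canonical map satisfies Castelnuovo's inequality $K^2\geq 3p_g-7$.
Divisibility of the canonical class imposes further restrictions; divisibility by $2$ was studied for surfaces by Konno \cite{Ko}.
We find the optimal inequality for every divisibility and every dimension.

\begin{theAlph}\label{thmB}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ with $K_X\equiv mH$, where $m$ is a positive integer and $H$ is a birational polarization. Then
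\[
K_X^n\ \geq\ \frac{(n+1)!\;m^n}{m(m+1)\cdots(m+n-1)}\left(p_g(X)-\binom{m+n}{n}\right)+2m^n .
\]
Equality holds if, and only if, $(X,H)$ is a Castelnuovo variety.
For every $m$ and $n$, this happens for infinitely many values of $p_g(X)$.
\end{theAlph}

For surfaces the inequality reads $K^2\geq3p_g-7$ when $m=1$ and $K^2\geq 4p_g-16$ when $m=2$.
It also follows that hypersurfaces of degree $m+n+2$ minimize the ratio $K_X^n/p_g(X)$ (see Corollary \ref{cor:hyp}).

\medskip

As $m$ grows, the slope in Theorem \ref{thmB} tends to $(n+1)!$.
The same constant is expected in a different problem.
A variety of maximal Albanese dimension satisfies the Severi inequality $\vol(X)\geq 2\,n!\,\chi(X,\omega_X)$, proved by Pardini \cite{Pa} for surfaces and by Barja \cite{Ba} and Zhang \cite{Zh} in general.
When $X$ is birational to a subvariety of an abelian variety, Barja--Pardini--Stoppino \cite{BPS} raised the constant to $\frac52\,n!$ for $n\geq 2$, and Jiang studied further refinements in \cite{Ji1}.
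In this situation one expects
\begin{equation}\tag{S}\label{eqn:S}
\vol(X)\geq (n+1)!\,\chi(X,\omega_X),
\end{equation}
which is an equality for smooth ample divisors (cf.~\cite{Ji1,Ji2}).
For surfaces, \eqref{eqn:S} is a conjecture of Reid \cite{Re}, recently proved by Du--Jiang--Ling--L\"u \cite{DJLL}.
We obtain the following form of it in all dimensions, with no hypothesis on the singularities.

\begin{theAlph}\label{thmC}
Let $X$ be a smooth projective variety of dimension $n\geq 1$, and let $a:X\to A$ be a morphism to an abelian variety which is birational onto its image.
If $L$ is the pull-back of an ample divisor on $A$, then
\[
\frac{(K_X\cdot L^{n-1})^n}{(L^n)^{n-1}}\ \geq\ (n+1)!\,\chi(X,\omega_X).
\]
The constant $(n+1)!$ is optimal.
\end{theAlph}

We do not prove \eqref{eqn:S} itself.
The left-hand side in Theorem \ref{thmC} equals $\vol(X)$ when $K_X$ is numerically proportional to $L$, but in general it is larger (see Question \ref{qu:S}).
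Theorem \ref{thmC} does, however, give the same lower bound as \eqref{eqn:S} for the degree of a minimal log canonical centre (see Corollary \ref{cor:lc}).
Such bounds are how Severi inequalities enter the study of linear systems on abelian varieties in \cite{Ji2}.

\subsection*{Notation}
All varieties are complex and irreducible.
We write $\equiv$ for numerical equivalence, $\sim$ for linear equivalence, and $x_+=\max\{x,0\}$.
For integers $0\leq a<b$ we have $\binom ab=0$.
We put $p_g(X)=h^0(X,K_X)$ and denote by $\vol(X)$ the volume of $K_X$.

A pair $(X,H)$ as above is a \emph{Castelnuovo variety} if $p_g(X)=\pi_n(d,e)>0$.
These varieties are described in \cite{Ha}.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} recalls the superadditivity of the Hilbert function of a general hyperplane section of a curve, and computes the numbers $\pi_n(d,c)$.

In Section \ref{sec:genus} we compare this Hilbert function with the truncated linear function that gives the same genus.
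The two cannot be compared term by term, but their partial sums can (Proposition \ref{prop:key}).
Theorems \ref{thmA} and \ref{thmB} follow from this comparison.

Section \ref{sec:abelian} deduces Theorem \ref{thmC} by means of generic vanishing and Pardini's covering trick, and ends with what remains of \eqref{eqn:S}.

\section{Preliminaries}\label{sec:prelim}

The following notation is in force until the end of Section \ref{sec:genus}.

\begin{sett}\label{set}
Let $H$ be a birational polarization on a smooth projective variety $X$ of dimension $n$, with degree $d$ and sectional genus $g>0$.
Cutting by general members of $|H|$ gives a chain
\[
X=X_n\supset X_{n-1}\supset\cdots\supset X_1=C.
\]
We write $H$ also for its restrictions, and we put $D=d-1$.
\end{sett}

By Bertini's theorems, each $X_i$ is smooth and irreducible.
It meets the open set on which the map given by $|H|$ is an embedding, so $H$ is a birational polarization on $X_i$.
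The curve $C$ has genus $g$ and is birational to a plane curve of degree $d$. Hence
\begin{equation}\label{eqn:plane}
2g-2\leq d(d-3),
\end{equation}
and in particular $d\geq3$.

\subsection{The Hilbert function of a hyperplane section}
For $k\geq0$, define
\[
\varphi(k)=h^0(C,kH)-h^0(C,(k-1)H)-1.
\]
For every $\Gamma\in|H|$ on $C$, the restriction map $H^0(C,kH)\to H^0(\Gamma,kH)$ has rank $\varphi(k)+1$.
Thus $\varphi(0)=0$ and $0\leq\varphi(k)\leq D$, with $\varphi(k)=D$ for $k\gg0$.

The next lemma is classical (see \cite[Ch.~3]{EH} and \cite[Ch.~III]{ACGH}).
We include the argument because we use complete linear systems on $C$, whose image may be singular.

\begin{lemm}\label{lem:phi}
In Setting \ref{set}, for all $j,k,l\geq0$ we have
\begin{enumerate}
\item $\varphi(k+l)\geq\min\{D,\ \varphi(k)+\varphi(l)\}$;
\item $h^0(C,K_C-jH)=\sum_{i>j}\bigl(D-\varphi(i)\bigr)$.
\end{enumerate}
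\end{lemm}

\begin{proof}
The monodromy group of a general $\Gamma\in|H|$ is the full symmetric group (see \cite[Ch.~III, \S1]{ACGH}).
So, for each $r\leq d$, the pairs consisting of a reduced $\Gamma$ and an ordered $r$-tuple of distinct points of $\Gamma$ form an irreducible variety.
Imposing independent conditions on $|kH|$ is an open condition on this variety.
It follows that, for $\Gamma$ general, every subset with at most $\varphi(k)+1$ points imposes independent conditions on $|kH|$, and likewise for $l$.

Let $\Gamma'\subseteq\Gamma$ have $\min\{d,\varphi(k)+\varphi(l)+1\}$ points, and let $x\in\Gamma'$.
Write $\Gamma'\setminus\{x\}=\Gamma_1\sqcup\Gamma_2$ with $|\Gamma_1|\leq\varphi(k)$ and $|\Gamma_2|\leq\varphi(l)$.
There are sections of $kH$ and of $lH$ that vanish on $\Gamma_1$ and on $\Gamma_2$ respectively, but not at $x$.
Their product vanishes on $\Gamma'\setminus\{x\}$ and not at $x$.
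Hence $\Gamma'$ imposes independent conditions on $|(k+l)H|$, which proves (1).

By Riemann--Roch, $D-\varphi(i)=h^1(C,(i-1)H)-h^1(C,iH)$.
Summing over $i>j$ and applying Serre duality gives (2).
\end{proof}

\subsection{Castelnuovo numbers}
The function $c\mapsto\pi_1(d,c)=\sum_{k\geq1}(D-kc)_+$ is continuous.
It decreases strictly from $+\infty$ to $0$ on $(0,D]$, and it vanishes for $c\geq D$.
So the virtual codimension is well defined and lies in $(0,D)$.

We will use the elementary identities
\begin{equation}\label{eqn:binom}
\sum_{k=1}^M\binom{k-1}{n-1}=\binom Mn,\qquad
\sum_{k=1}^M\binom{k-1}{n-1}(M-k)=\binom M{n+1}.
\end{equation}
They allow us to express $\pi_n(d,c)$ directly in terms of $d$ and $g$.

\begin{lemm}\label{lem:closed}
Let $\pi_1(d,c)=g>0$, and write $2g/D=s+\theta$ with $s$ an integer and $0\leq\theta<1$. Then
\[
\pi_n(d,c)=\frac{D}{n+1}\left(\binom sn+\theta\binom s{n-1}\right)\leq\frac{(2g)^n}{(n+1)!\,D^{n-1}}.
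\]
\end{lemm}

\begin{proof}
By \eqref{eqn:binom}, for every integer $r\geq0$,
\begin{equation}\label{eqn:nodes}
\pi_n\Bigl(d,\frac D{r+1}\Bigr)=\frac D{r+1}\binom{r+1}{n+1}=\frac D{n+1}\binom rn .
\end{equation}
The case $n=1$ shows that $D/(s+2)<c\leq D/(s+1)$.
On the closure of this interval, both $\pi_1(d,\cdot)$ and $\pi_n(d,\cdot)$ are affine functions.
So $\pi_n(d,c)$ is the average of the values \eqref{eqn:nodes} at $r=s$ and $r=s+1$, with weights $1-\theta$ and $\theta$.
This is the stated equality.

If $s<n-1$, then $\pi_n(d,c)=0$. Otherwise,
\[
n!\left(\binom sn+\theta\binom s{n-1}\right)=s(s-1)\cdots(s-n+2)\cdot(s-n+1+n\theta).
\]
This is a product of $n$ non-negative numbers whose sum is at most $n(s+\theta)$.
It is therefore at most $(s+\theta)^n$, and the inequality follows.
\end{proof}

\section{Varieties with given degree and sectional genus}\label{sec:genus}

\subsection{Superadditive sequences}
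Castelnuovo's argument uses Lemma \ref{lem:phi}(1) only through the estimate $\varphi(k)\geq\min\{D,k\varphi(1)\}$.
That estimate is false in general if $\varphi(1)$ is replaced by the virtual codimension.
However, it remains true after summation, and this is what we need.

\begin{prop}\label{prop:key}
In Setting \ref{set}, let $c$ be the virtual codimension. Then, for every $j\geq0$,
\begin{equation}\label{eqn:key}
h^0(C,K_C-jH)\leq\sum_{k>j}(D-kc)_+ .
\end{equation}
Moreover, let $j_0\geq 0$ be an integer with $(j_0+2)c<D$.
If \eqref{eqn:key} is an equality for all $j\geq j_0$, then $c=\varphi(1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:phi}(1), the function $\varphi$ is non-decreasing.
Let $\tau$ be the largest integer with $\varphi(\tau)<D$, and put $\Phi(j)=\sum_{k=0}^j\varphi(k)$.
By Lemma \ref{lem:phi}(2),
\begin{equation}\label{eqn:g}
g=\tau D-\Phi(\tau),
\end{equation}
so $\tau\geq1$.
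For $j\geq\tau$ the left-hand side of \eqref{eqn:key} vanishes, so only the range $j\leq\tau$ matters.

\smallskip
{\bf Step 1.} The ratio $\Phi(j)/(j(j+1))$ is non-decreasing for $1\leq j\leq\tau$.

For $j\leq\tau$ we have $\varphi(j)<D$.
Lemma \ref{lem:phi}(1) then gives $\varphi(k)+\varphi(j-k)\leq\varphi(j)$ for $0\leq k\leq j$.
Adding these $j+1$ inequalities, we get
\begin{equation}\label{eqn:pair}
2\Phi(j)\leq(j+1)\varphi(j).
\end{equation}
Since $\varphi(j)=\Phi(j)-\Phi(j-1)$, this reads $(j+1)\Phi(j-1)\leq(j-1)\Phi(j)$.
For $j\geq2$, dividing by $(j-1)j(j+1)$ gives the claim.

\smallskip
{\bf Step 2.} We have $\tau c<D$.

By \eqref{eqn:pair}, $\Phi(\tau)<(\tau+1)D/2$.
Hence \eqref{eqn:g} and \eqref{eqn:nodes} give
\[
\pi_1(d,c)=g>\frac{(\tau-1)D}{2}=\pi_1\Bigl(d,\frac D\tau\Bigr).
\]
As $\pi_1(d,\cdot)$ is non-increasing, $c<D/\tau$.

\smallskip
{\bf Step 3.} The inequality.

Keeping only the first $\tau$ terms of $\pi_1(d,c)$, we find $g\geq\tau D-c\,\tau(\tau+1)/2$.
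By \eqref{eqn:g}, this means $\Phi(\tau)\leq c\,\tau(\tau+1)/2$.
Step 1 now yields
\begin{equation}\label{eqn:Phi}
\Phi(j)\leq c\,\frac{j(j+1)}2\qquad\text{for }0\leq j\leq\tau .
\end{equation}
For these $j$, Lemma \ref{lem:phi}(2) gives
\[
h^0(C,K_C-jH)=g-jD+\Phi(j)\leq g-\sum_{k=1}^j(D-kc)=\sum_{k>j}(D-kc)_+ .
\]
The last equality holds because $D-kc>0$ for $k\leq\tau$, by Step 2.

\smallskip
{\bf Step 4.} The case of equality.

Assume that \eqref{eqn:key} is an equality for all $j\geq j_0$.
Taking differences, we get $D-\varphi(k)=(D-kc)_+$ for all $k>j_0$.
Put $j=j_0+2$.
Since $jc<D$, we have $\varphi(j-1)=(j-1)c$ and $\varphi(j)=jc<D$, so $j\leq\tau$.
Equality in \eqref{eqn:key} for this $j$ is equality in \eqref{eqn:Phi}, and hence $2\Phi(j)=(j+1)\varphi(j)$.
Thus each of the inequalities added in \eqref{eqn:pair} is an equality.
In particular, $\varphi(1)=\varphi(j)-\varphi(j-1)=c$.
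\end{proof}

\begin{rema}
Lemma \ref{lem:phi}(1) is equivalent to the subadditivity of the scrollar invariants of a general pencil in $|H|$; see Vakil--Vemulapalli \cite{VV} for these inequalities and their history.
Proposition \ref{prop:key} is an analogue, for superadditive sequences, of Favard's inequality for concave functions \cite{Fa}.
In both cases the linear function is extremal among those with a given integral.
\end{rema}

\subsection{Higher dimensions}
For $1\leq i\leq n$ and $j\geq0$, put
\[
\alpha_i(j)=h^0(X_i,K_{X_i}-jH),\qquad
\beta_i(j)=\sum_{k>j}\binom{k-j-1}{i-1}(D-kc)_+ .
\]
Thus $\alpha_n(0)=p_g(X)$ and $\beta_n(0)=\pi_n(d,c)$.
We pass from $C$ to $X$ by adjunction, as in \cite{Ha}.

\begin{prop}\label{prop:higher}
In Setting \ref{set}, we have $\alpha_i(j)\leq\beta_i(j)$ for all $i$ and all $j\geq0$.
If $p_g(X)=\pi_n(d,c)$, then $\alpha_i(j)=\beta_i(j)$ whenever $j\geq n-i$.
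\end{prop}

\begin{proof}
The inequality for $i=1$ is Proposition \ref{prop:key}.
Let $i\geq2$. The exact sequence
\[
0\to\omega_{X_i}(-(j+1)H)\to\omega_{X_i}(-jH)\to\omega_{X_{i-1}}(-(j+1)H)\to0
\]
and Pascal's rule give, respectively,
\[
\alpha_i(j)\leq\alpha_i(j+1)+\alpha_{i-1}(j+1),\qquad
\beta_i(j)=\beta_i(j+1)+\beta_{i-1}(j+1).
\]
Both $\alpha_i(j)$ and $\beta_i(j)$ vanish for $j\gg0$, the former because $H$ is big.
So the inequality follows by induction on $i$ and descending induction on $j$.

The same two relations show that equality at $(i,j)$ forces equality at $(i,j+1)$ and at $(i-1,j+1)$.
For $n\geq 2$, starting from $(n,0)$, we reach every pair with $j\geq n-i$.
\end{proof}

\noindent
(The second assertion is intended, and used, only for $n\geq2$.)

\begin{proof}[Proof of Theorem \ref{thmA}]
The two inequalities are Proposition \ref{prop:higher} and Lemma \ref{lem:closed}.

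Assume that $n\geq2$, $2g>nD$ and $p_g(X)=\pi_n(d,c)$.
By \eqref{eqn:nodes}, $g>\pi_1(d,D/(n+1))$, so $(n+1)c<D$.
By Proposition \ref{prop:higher}, \eqref{eqn:key} is an equality for all $j\geq n-1$.
Proposition \ref{prop:key}, with $j_0=n-1$, gives $c=\varphi(1)=h^0(C,H)-2$.
Hence $|H|$ maps $C$ birationally onto a non-degenerate curve of degree $d$ in $\PP^{c+1}$, and $g=\pi_1(d,c)$ is Castelnuovo's bound for such curves.
\end{proof}

\begin{exam}
Let $X\subset\PP^{n+2}$ be a smooth complete intersection of two hypersurfaces of degree $b$, and let $b$ tend to infinity.
Then $d=b^2$, $e=2$, $g$ is asymptotic to $b^3$, and $p_g(X)$ has order $b^{n+2}$.
Harris' bound has order $b^{2n+2}$.
The bound of Theorem \ref{thmA} is asymptotic to $2^nb^{n+2}/(n+1)!$, which is the correct order.
\end{exam}

\subsection{Divisible canonical class}
When $K_X$ is a multiple of $H$, the virtual codimension has a simple value.

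\begin{lemm}\label{lem:sub}
Let $H$ be a birational polarization with $K_X\equiv mH$ for an integer $m\geq1$.
Then $d\geq m+n+2$, and the virtual codimension is $c=(d-2)/(m+n)$.
\end{lemm}

\begin{proof}
Put $M=m+n$. Then $2g-2=(M-1)d$, so $g>0$, and \eqref{eqn:plane} gives $d\geq M+2$.
Let $c=(d-2)/M$. Since $c\geq1$,
\begin{equation}\label{eqn:terms}
(D-kc)_+=\begin{cases}1+(M-k)c&\text{if }k\leq M,\\ 0&\text{if }k>M.\end{cases}
\end{equation}
Therefore $\pi_1(d,c)=M+(M-1)(d-2)/2=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Keep $M=m+n$. By Theorem \ref{thmA}, \eqref{eqn:terms} and \eqref{eqn:binom},
\begin{equation}\label{eqn:sub}
p_g(X)\leq\binom Mn+c\binom M{n+1}=\binom{m+n}n+\frac{d-2}{n+1}\binom{m+n-1}n .
\end{equation}
Since $K_X^n=m^nd$, this is the inequality of the theorem.

Assume that equality holds.
Then Proposition \ref{prop:higher} and \eqref{eqn:terms} give
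\[
h^0(X,K_X-mH)=\beta_n(m)=1,\qquad h^0(X,K_X-(m-1)H)=\beta_n(m-1)=n+1+c.
\]
As $K_X-mH$ is numerically trivial, the first equality shows that $K_X\sim mH$.
The second then says that $h^0(X,H)=n+1+c$, that is, $e=c$.
So $p_g(X)=\pi_n(d,e)$, and $(X,H)$ is a Castelnuovo variety.

Conversely, Castelnuovo's bound $g\leq\pi_1(d,e)$ gives $c\geq e$.
Hence $p_g(X)\leq\pi_n(d,c)\leq\pi_n(d,e)$, and for a Castelnuovo variety both inequalities are equalities.
The last assertion of the theorem is shown in the next example.
\end{proof}

\begin{exam}\label{ex:scroll}
For $b\geq1$, let $X\subset\PP^1\times\PP^n$ be a smooth divisor of bidegree $(mb+2,\,m+n+1)$, and let $H$ be the restriction of $\cO(b,1)$.
Then $H$ is very ample and $K_X\sim mH$. Moreover,
\[
d=(mb+2)+nb(m+n+1)=b(n+1)(m+n)+2,
\]
so $c=b(n+1)$. The adjunction sequence gives
\[
p_g(X)=h^0\bigl(\PP^1\times\PP^n,\cO(mb,m)\bigr)=(mb+1)\binom{m+n}n=\binom Mn+c\binom M{n+1}.
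\]
Thus \eqref{eqn:sub} is an equality for every $b$.
\end{exam}

\begin{coro}\label{cor:hyp}
Under the hypotheses of Theorem \ref{thmB},
\[
\binom{m+n+1}{n+1}\,K_X^n\ \geq\ m^n(m+n+2)\,p_g(X).
\]
Equality holds if, and only if, $|H|$ exhibits $X$ as a crepant resolution of a normal hypersurface of degree $m+n+2$ in $\PP^{n+1}$.
\end{coro}

\begin{proof}
The right-hand side of \eqref{eqn:sub} is an affine function of $d$, with positive constant term $\binom{m+n}n-\frac2{n+1}\binom{m+n-1}n$.
Its quotient by $d$ is therefore strictly decreasing in $d$.
By Lemma \ref{lem:sub}, $d\geq m+n+2$.
At this value $c=1$, and the right-hand side of \eqref{eqn:sub} is $\binom{m+n+1}{n+1}$.
The inequality follows.

If equality holds, then $d=m+n+2$ and $1\leq e\leq c=1$.
So $|H|$ gives a birational morphism $f$ onto a hypersurface $Y$ of degree $d$.
Since $g=(d-1)(d-2)/2$, the general plane section of $Y$ is smooth.
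Hence $Y$ is smooth in codimension $1$ and, being a hypersurface, normal.
The discrepancy divisor $K_X-f^*K_Y$ is exceptional and numerically trivial, so it is zero by the negativity lemma.
The converse follows from adjunction.
\end{proof}

\begin{rema}
For $n=2$, the same argument applies to $\chi(X,\cO_X)\leq p_g(X)+1$.
With Noether's formula it gives
\[
\frac{c_2(X)}{c_1^2(X)}\leq\frac{m^2+4m+6}{m^2},
\]
which is the ratio for a smooth surface of degree $m+4$ in $\PP^3$.
For instance, the inequality $13c_1^2>9c_2$, which provides $2$-jet differentials (see \cite{DEG}), holds on every surface as in Theorem \ref{thmB} with $m\geq11$.
\end{rema}

\section{Subvarieties of abelian varieties}\label{sec:abelian}

An abelian variety has \'etale covers on which a given polarization becomes arbitrarily divisible.
Following Pardini \cite{Pa}, we apply Theorem \ref{thmA} to the induced covers of $X$.
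Only the leading term of the bound survives in the limit.

\subsection*{The polarized Severi inequality}

\begin{proof}[Proof of Theorem \ref{thmC}]
The statement does not change if $L$ is replaced by a positive multiple.
So we may assume that $L=a^*L_A$ with $L_A$ very ample. Put
\[
\kappa=\frac{K_X\cdot L^{n-1}}{L^n}.
\]
Since $a$ is generically finite, $K_X$ is effective, and hence $\kappa\geq0$.

For $k\geq1$, let $X'$ be a connected component of the base change of $a$ by the multiplication map $[k]:A\to A$.
We have an \'etale cover $\rho:X'\to X$, of some degree $\delta$, and a morphism $a':X'\to A$ with $[k]\circ a'=a\circ\rho$.
As $[k]$ is \'etale, $a'$ is again birational onto its image.
Thus $H=a'^*L_A$ is a birational polarization on $X'$, and $\rho^*L\equiv k^2H$.
Its degree and sectional genus satisfy
\begin{equation}\label{eqn:cover}
d=\frac{\delta\,L^n}{k^{2n}},\qquad 2g-2=d\,(k^2\kappa+n-1).
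\end{equation}
In particular $g>0$, $d\geq3$, and $2g/d\leq k^2\kappa+n$.

By the generic vanishing theorem \cite{GL}, $\chi(X',\omega_{X'})=h^0(X',\omega_{X'}\otimes P)$ for a general $P\in\Pic^0(X')$.
By semicontinuity,
\[
\delta\,\chi(X,\omega_X)=\chi(X',\omega_{X'})\leq p_g(X').
\]
We apply Theorem \ref{thmA} to $(X',H)$ and divide by $\delta$. Using \eqref{eqn:cover}, we obtain
\begin{equation}\label{eqn:limit}
(n+1)!\,\chi(X,\omega_X)\leq L^n\Bigl(\frac d{d-1}\Bigr)^{n-1}\Bigl(\kappa+\frac n{k^2}\Bigr)^n .
\end{equation}

Now let $k$ tend to infinity.
If $\kappa=0$, the right-hand side of \eqref{eqn:limit} tends to $0$.
If $\kappa>0$, then \eqref{eqn:plane} and \eqref{eqn:cover} give $d\geq k^2\kappa+n+2$, so $d/(d-1)$ tends to $1$.
In both cases $(n+1)!\,\chi(X,\omega_X)\leq\kappa^nL^n$, which is the required inequality.

Finally, let $X$ be a smooth ample divisor in an abelian variety of dimension $n+1$, and let $L=X|_X=K_X$.
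Then both sides of the inequality equal the self-intersection number $(X^{n+1})$.
So the constant is optimal.
\end{proof}

\begin{rema}
For $n\geq2$, the birationality of $a$ cannot be dropped.
Let $a:X\to A$ be a double cover of an abelian $n$-fold, branched along a smooth divisor in $|2L_A|$ with $L_A$ ample.
Then $K_X=a^*L_A$ and $K_X^n=2\,n!\,\chi(X,\omega_X)$.
\end{rema}

\begin{coro}\label{cor:lc}
Let $L_A$ be an ample divisor on an abelian variety $A$.
Let $\Delta\equiv tL_A$ be an effective $\mathbb{Q}$-divisor such that $(A,\Delta)$ is log canonical.
Let $Z$ be a minimal log canonical centre, of dimension $n\geq1$, and let $X\to Z$ be a resolution. Then
\[
t^n\,(L_A^n\cdot Z)\ \geq\ (n+1)!\,\chi(X,\omega_X).
\]
In particular, $t^n\,(L_A^n\cdot Z)\geq(n+1)!$ if $X$ is of general type.
\end{coro}

\begin{proof}
By subadjunction \cite{Ka,FG}, $Z$ is normal and $\Delta|_Z\sim_{\mathbb{Q}}K_Z+\Delta_Z$ with $\Delta_Z$ effective.
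Let $L$ be the pull-back of $L_A$ to $X$. The projection formula gives
\[
K_X\cdot L^{n-1}=K_Z\cdot (L_A|_Z)^{n-1}\leq t\,L^n,
\]
and Theorem \ref{thmC} proves the first assertion.
If $X$ is of general type, then $Z$ is not fibred by tori, and $\chi(X,\omega_X)\geq1$ by \cite[Thm.~3]{EL}.
\end{proof}

Both inequalities are equalities when $\Delta=Z$ is a smooth theta divisor.

\subsection*{From the degree to the volume}
For every nef and big divisor $L$ on $X$, the Khovanskii--Teissier inequality gives
\[
\vol(X)\leq\frac{(K_X\cdot L^{n-1})^n}{(L^n)^{n-1}}.
\]
If $X$ is of general type and dominates its canonical model, equality holds when $L$ is the pull-back of the canonical class of that model.
So, for varieties of general type, \eqref{eqn:S} amounts to a positive answer to the following question.

\begin{qu}\label{qu:S}
Does Theorem \ref{thmC} hold for every nef and big divisor $L$ on $X$?
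\end{qu}

The answer is positive in the following cases:
\begin{enumerate}
\item for surfaces, by Du--Jiang--Ling--L\"u \cite{DJLL};
\item in every dimension, when $L$ is the pull-back of a nef divisor on $A$, by Theorem \ref{thmC} and continuity.
\end{enumerate}
Our proof needs $L$ to become arbitrarily divisible on \'etale covers of $X$.
It therefore does not reach the general case.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[Ba]{Ba} M.~A.~Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).

\bibitem[BPS]{BPS} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020).

\bibitem[DEG]{DEG} J.-P.~Demailly, J.~El Goul, \emph{Hyperbolicity of generic surfaces of high degree in projective $3$-space}, Amer. J. Math. 122 (2000).

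\bibitem[DJLL]{DJLL} J.~Du, Z.~Jiang, S.~Ling, X.~L\"u, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410.

\bibitem[EH]{EH} J.~Harris, with the collaboration of D.~Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[EL]{EL} L.~Ein, R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Fa]{Fa} J.~Favard, \emph{Sur les valeurs moyennes}, Bull. Sci. Math. 57 (1933).

\bibitem[FG]{FG} O.~Fujino, Y.~Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[Ha]{Ha} J.~Harris, \emph{A bound on the geometric genus of projective varieties}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981).

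\bibitem[Ji1]{Ji1} Z.~Jiang, \emph{On Severi type inequalities}, Math. Ann. 379 (2021).

\bibitem[Ji2]{Ji2} Z.~Jiang, \emph{Angehrn--Siu--Helmke's method applied to abelian varieties}, Forum Math. Sigma 11 (2023), e38.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. 120 (1998).

\bibitem[Ko]{Ko} K.~Konno, \emph{Even canonical surfaces with small $K^2$, I}, Nagoya Math. J. 129 (1993).

\bibitem[Pa]{Pa} R.~Pardini, \emph{The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).

\bibitem[Re]{Re} M.~Reid, \emph{$\pi_1$ for surfaces with small $K^2$}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem[VV]{VV} R.~Vakil, S.~Vemulapalli, \emph{Tschirnhausen bundles of covers of the projective line}, preprint, 2024.

\bibitem[Za]{Zak} F.~L.~Zak, \emph{Castelnuovo bounds for higher-dimensional varieties}, Compos. Math. 148 (2012).

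\bibitem[Zh]{Zh} T.~Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014).

\end{thebibliography}

\end{document}
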